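\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}
\newcommand{\K}{\mathsf{k}}

\begin{document}

\title[Hilbert functions and Lefschetz maps of reduced Gorenstein algebras]{Hilbert functions and Lefschetz maps of reduced Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reduced Gorenstein algebras, and even Gorenstein domains, were recently shown to fail both unimodality and the weak Lefschetz property. We prove that both statements hold up to a factor depending only on the degree. Let $A$ be a general Artinian reduction of a reduced Gorenstein algebra in characteristic zero, with $h$-vector $(h_0,\dots,h_d)$. For $i<j\leq (d+1)/2$, the map $A_i\to A_j$ given by a power of a general linear form has rank at least the average of $h_0,\dots,h_i$. It follows that the $h$-vectors of reduced Gorenstein algebras are the SI-sequences, up to a factor $j+1$ in degree $j$. The rank bound holds for all Cayley--Bacharach sets of points, and for these it is sharp. For multiplication by a linear form we obtain bounds of the same order for every Artinian reduction, and for general reductions in every characteristic.
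\end{abstract}

\maketitle

\section{Introduction}

A graded Artinian algebra has the weak Lefschetz property (WLP) when multiplication by a general linear form has maximal rank in each degree. It has the strong Lefschetz property (SLP) when the same holds for all powers of that form. For Gorenstein algebras the effect of these properties on the Hilbert function is known. T.~Harima \cite{Harima} proved that those with the WLP realize exactly the SI-sequences. N.~Altafi \cite{Altafi} proved the same for the SLP, using Gorenstein quotients of coordinate rings of points. Other Gorenstein sequences can be very far from SI-sequences. R.~Stanley \cite{St78} found $(1,13,12,13,1)$, and the least $h_2$ for which $(1,r,h_2,r,1)$ is a Gorenstein sequence is asymptotic to $(6r)^{2/3}$ \cite{MNZ}.

It was long hoped that this behaviour disappears for algebras coming from geometry. T.~Hibi \cite{Hibi} and Stanley \cite{St89} conjectured that Gorenstein domains have unimodal $h$-vectors. J.~Migliore and U.~Nagel \cite{MN} showed that every SI-sequence is the $h$-vector of a reduced Gorenstein algebra. The converse would follow if general Artinian reductions of reduced Gorenstein algebras always had the WLP; see \cite[Question 1.1]{AKOPP} for this question and its strong version. There are positive answers for special classes, notably face rings of spheres \cite{Adi,PP} and $F$-pure algebras in characteristic two \cite{AKOPP}. In general the answer is negative. Hibi and S.~Miyashita \cite{HM} found a Gorenstein domain over $\mathbb{Q}$ with $h$-vector $(1,33,147,146,147,33,1)$, and \cite{AKOPP} gives counterexamples to the WLP in every positive characteristic. This leaves the question of how much of the expected picture survives. The classical inequalities for domains \cite{St91} give only $h_3\geq h_1$ for the middle entry in socle degree six.

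Here we show that the WLP, and the SLP on each side of the middle degree, can fail only by a bounded factor. Let $A$ be a general Artinian reduction of a reduced Gorenstein algebra in characteristic zero and let $\ell$ be a general linear form. We prove that
\begin{equation}\label{main}
\rk\left(\times\ell^{j-i}:A_i\longrightarrow A_j\right)\ \geq\ \frac{h_0+h_1+\cdots+h_i}{i+1}
\qquad\text{for } 0\leq i<j\leq\frac{d+1}{2},
\end{equation}
see Theorem \ref{mainthm}. The loss $i+1$ is independent of the codimension, the dimension, the socle degree and the singularities. As a consequence, SI-sequences describe the $h$-vectors of all reduced Gorenstein algebras up to a factor $j+1$ in degree $j$, Corollary \ref{SIcor}. By the result of \cite{MNZ} quoted above, no such statement holds without reducedness.

The proof differentiates with respect to a general pencil of linear forms. First-order differentiation of this kind underlies the Grauert--M\"ulich theorem, which was applied to the WLP in \cite{HMNW}. We use derivatives of higher order, together with the ring structure, to show that a violation of (\ref{main}) produces a nilpotent element. The resulting inequalities for $h$-vectors resemble the superadditivity of sumsets of integers \cite{Lev,GMR}.

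In Section \ref{section4} we bound the rank of $\times\ell$ for every Artinian reduction, Theorem \ref{every}, and in every characteristic, Theorem \ref{charp}. For the latter we use linear versions of the theorems of Kneser and Pl\"unnecke \cite{MZ,Lec,Pet}. In Section \ref{section5} we return to the Gorenstein quotients of points studied in \cite{Altafi} and show that they too can fail the SLP.

\section{Preliminaries}

The field $\K$ is algebraically closed, and has characteristic zero unless we say otherwise. Let $R$ be a standard graded Cohen--Macaulay $\K$-algebra of dimension $c\geq1$. An \emph{Artinian reduction} of $R$ is a quotient $A=R/(\theta_1,\dots,\theta_c)$ by a linear system of parameters. Its Hilbert function $(h_0,\dots,h_d)$, with $h_d\neq0$, is the \emph{$h$-vector} of $R$. We assume $d\geq1$ and write
$$H_j=h_0+\cdots+h_j.$$
The algebra $R$ is \emph{level} if the socle of $A$ is $A_d$, and \emph{Gorenstein} if moreover $h_d=1$. Neither condition depends on the choice of $A$. An \emph{O-sequence} is the Hilbert function of a standard graded algebra. An \emph{SI-sequence} is a symmetric sequence such that the first difference of its first half is an O-sequence.

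We regard $\K^s$ as a ring under coordinatewise multiplication. For subspaces $U$ and $V$ of a ring, $UV$ denotes the span of all products. Let $X=\{P_1,\dots,P_s\}\subset\mathbb{P}^n$ be a set of distinct points with coordinate ring $A(X)$, and fix a coordinate vector for each point. Evaluation identifies $A(X)_j$ with a subspace $C_j\subseteq\K^s$. If $(h_0,\dots,h_d)$ is the $h$-vector of $A(X)$, then
$$C_iC_j=C_{i+j},\qquad \dim C_j=H_j,\qquad C_d=\K^s.$$

\begin{definition}\label{CB}
The set $X$ is a \emph{Cayley--Bacharach set} if there is a functional $\varphi(u)=\sum_{p=1}^s\alpha_pu_p$ on $\K^s$, with every $\alpha_p\neq0$, such that $\varphi(C_{d-1})=0$.
\end{definition}

Equivalently, $C_{d-1}$ contains none of the standard basis vectors of $\K^s$. Note that the bilinear form $\varphi(uv)$ is non-degenerate. The following two lemmas are well known; for the first see \cite{GKR}.

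\begin{lemma}\label{levelCB}
In any characteristic, if $A(X)$ is level then $X$ is a Cayley--Bacharach set.
\end{lemma}
\begin{proof}
Let $f\in A(X)$ be a form of least degree that is non-zero at $P_p$ and vanishes at the other points. Let $\theta$ be a linear non-zero divisor. By minimality $f\notin(\theta)$, while $\ell f\in\K\,\theta f$ for every linear form $\ell$. So $f$ gives a non-zero socle element of $A(X)/(\theta)$, and $\deg f=d$.
\end{proof}

\begin{lemma}\label{bertini}
Suppose that $R$ is reduced.
\begin{enumerate}
\item In any characteristic, $R/(\theta_1,\dots,\theta_{c-1})$ has the form $A(X)$ when the $\theta_i$ are general linear forms.
\item In characteristic zero, every Artinian reduction of $R$ is an Artinian reduction of some $A(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the quotient is Cohen--Macaulay of dimension one, and it is generically reduced by Bertini's theorem \cite{Flenner}. Hence it is reduced.

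In (2) the ring $R$ is finite and free over $\K[\theta_1,\dots,\theta_c]$. The generic fibre is reduced, hence \'etale, so the fibre over a general point of $\K^c$ is reduced. After a linear change of the $\theta_i$ this point is $(0,\dots,0,1)$. Then $R'=R/(\theta_1,\dots,\theta_{c-1})$ embeds in the reduced ring $R'[\theta_c^{-1}]\cong \left(R'/(\theta_c-1)\right)[t,t^{-1}]$.
\end{proof}

To work with general linear forms we pass to the field $K=\K(a_0,\dots,a_n,b_0,\dots,b_n)$ of rational functions. Let $x_0,\dots,x_n\in C_1$ be the images of the variables and set
\begin{equation}\label{generic}
V_j=C_j\otimes_{\K}K\subseteq K^s,\qquad y=\sum_r a_rx_r,\qquad z=\sum_r b_rx_r,\qquad W=Ky+Kz.
\end{equation}
The elements $y$ and $z$ are units of $K^s$, and $W^N$ is spanned by the monomials $y^kz^{N-k}$. We extend $\varphi$ linearly to $K^s$. The derivations $\partial/\partial a_r$ and $\partial/\partial b_r$ act on $K^s$ coordinatewise. They map each $V_j$ into itself, because $V_j$ has a basis in $\K^s$.

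Finally we recall Kneser's theorem for $\K^s$, due to D.~Mirandola and G.~Z\'emor. The stabilizer $\St(Y)=\{u\in\K^s\mid uY\subseteq Y\}$ of a subspace $Y$ is a unital subalgebra. It is therefore spanned by the indicator vectors of the blocks of a partition of $\{1,\dots,s\}$.

\begin{theorem}\cite[Theorem 3.3]{MZ}\label{kneser}
Over any field, non-zero subspaces $U,V\subseteq\K^s$ satisfy
$\dim UV\geq\dim U+\dim V-\dim\St(UV)$.
\end{theorem}

\section{Lefschetz maps of reduced Gorenstein algebras and SI-sequences}

The aim of this section is to prove (\ref{main}) and to deduce the description of $h$-vectors. We begin with the classical formula for the symbol of a differential operator.

\begin{lemma}\label{symbol}
Let $\partial_1,\dots,\partial_N$ be derivations of a commutative ring and let $D=\partial_1\cdots\partial_N$. For all elements $x$ and $g$ of the ring,
$$\sum_{k=0}^N(-1)^{N-k}\binom{N}{k}x^{N-k}D(x^kg)=N!\,g\prod_{r=1}^N\partial_r(x).$$
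\end{lemma}
\begin{proof}
The map $\delta(E)=Ex-xE$ is a derivation of the ring of operators, and the left hand side is $\delta^N(D)$ applied to $g$. The operator $\delta(\partial_r)$ is multiplication by $\partial_r(x)$, and $\delta^2(\partial_r)=0$. The Leibniz rule gives $\delta^N(D)=N!\prod_r\partial_r(x)$.
\end{proof}

The next proposition is the key step. We use the notation (\ref{generic}).

\begin{proposition}\label{key}
Let $X$ be a Cayley--Bacharach set and let $1\leq N\leq (d+1)/2$. If $\gamma\in K^s$ satisfies $\gamma W^N\subseteq V_{N-1}$, then $\gamma=0$.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{step}
\gamma\, W^NV_N\subseteq W^NV_{N-1}.
\end{equation}
Apply Lemma \ref{symbol} in $K^s$ with $x=y/z$ and $g=z^N\gamma$, choosing $\partial_1,\dots,\partial_N$ among the partial derivatives with respect to the $a$'s and $b$'s. For $0\leq k\leq N$ the element $x^kg=y^kz^{N-k}\gamma$ lies in $V_{N-1}$, and hence so does $D(x^kg)$. Multiplying the identity by $z^N/N!$ we get
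$$\gamma\prod_{r=1}^N\left(z^2\partial_r(x)\right)\in W^NV_{N-1}.$$
Now $z^2\,\partial x/\partial a_t=zx_t$ and $z^2\,\partial x/\partial b_t=-yx_t$. These elements span $WV_1$, so their products of length $N$ span $W^NV_N$. This proves (\ref{step}).

Next we claim that for every $q\geq1$
\begin{equation}\label{powers}
\varphi\left(\gamma^q\,W^N\,V_{d-1-N+q}\right)=0.
\end{equation}
For $q=1$ this holds because $\gamma W^NV_{d-N}\subseteq V_{d-1}$. Suppose that it holds for some $q\geq1$. We have $d-2N+q\geq0$, so (\ref{step}) gives
\begin{align*}
\gamma^{q+1}W^NV_{d-N+q}&=\gamma^q\left(\gamma W^NV_N\right)V_{d-2N+q}\\
&\subseteq\gamma^qW^NV_{N-1}V_{d-2N+q}=\gamma^qW^NV_{d-1-N+q}.
\end{align*}
The claim follows by induction.

Take $q=N+1$ in (\ref{powers}). Since $V_d=K^s$ and the form $\varphi(uv)$ is non-degenerate, we obtain $\gamma^{N+1}y^N=0$. The element $y$ is a unit and $K^s$ is reduced, so $\gamma=0$.
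\end{proof}

We now compare the kernels of $\times\ell^{j-i}$ on $i+1$ different Artinian reductions taken from one pencil.

\begin{theorem}\label{mainthm}
Let $R$ be a reduced Gorenstein algebra of positive dimension. More generally, let $R$ be a reduced level algebra, a Cohen--Macaulay domain, or the coordinate ring of a Cayley--Bacharach set. Let $A$ be a general Artinian reduction of $R$ and let $\ell$ be a general linear form. Then for all $0\leq i<j\leq(d+1)/2$
$$\rk\left(\times\ell^{j-i}:A_i\longrightarrow A_j\right)\geq\frac{h_0+\cdots+h_i}{i+1}.$$
\end{theorem}
\begin{proof}
The rank is lower semicontinuous in $\ell$ and in the system of parameters. By Lemma \ref{bertini}(1) we may therefore assume that $R=A(X)$. In the level case $X$ is a Cayley--Bacharach set by Lemma \ref{levelCB}. In the case of a domain, $X$ is a general hyperplane section of an integral curve, so its subsets of $s-1$ points all have the same Hilbert function \cite{Harris}. If $C_{d-1}$ contained one standard basis vector it would then contain all of them, which is impossible. Thus $X$ is a Cayley--Bacharach set in every case.

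Put $m=j-i$ and let $\rho$ be the rank in question. Choose distinct $t_0,\dots,t_i\in\K$ and set
$$z_r=z-t_ry,\qquad \pi=z_0z_1\cdots z_i,\qquad E_r=\{g\in V_i\mid y^mg\in z_rV_{j-1}\}.$$
The space $E_r$ is the kernel of $\times y^m:V_i\to V_j/z_rV_{j-1}$. For each $r$ the coefficients of $y$ and $z_r$ are algebraically independent over $\K$, so this map has rank $\rho$. Hence $E_0\cap\cdots\cap E_i$ has codimension at most $(i+1)\rho$ in $V_i$. Since $\dim_KV_i=H_i$, it suffices to show that this intersection is zero.

Let $g$ lie in the intersection and put $\gamma=g/\pi$. We have
$$\gamma\, y^m\,\frac{\pi}{z_r}=\frac{y^mg}{z_r}\in V_{j-1}\qquad (0\leq r\leq i).$$
By Lagrange interpolation the elements $\pi/z_r$ span $W^i$, so $\gamma y^mW^i\subseteq V_{j-1}$. We also have $\gamma\pi W^{m-1}=gW^{m-1}\subseteq V_{j-1}$. As binary forms in $y$ and $z$, the forms $y^m$ and $\pi$ are coprime of degrees $m$ and $i+1$. They therefore generate all binary forms of degree $m+i=j$, that is,
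$$y^mW^i+\pi W^{m-1}=W^j.$$
Thus $\gamma W^j\subseteq V_{j-1}$. Proposition \ref{key} with $N=j$ gives $\gamma=0$, and so $g=0$.
\end{proof}

If $R$ is Gorenstein, the map $\times\ell^{j-i}:A_{d-j}\to A_{d-i}$ is the transpose of the map in the theorem and satisfies the same bound.

\begin{corollary}\label{SIcor}
Let $R$ be a reduced Gorenstein algebra with $h$-vector $(h_0,\dots,h_d)$, and let $A$ and $\ell$ be general.
\begin{enumerate}
\item For every $j$, the map $\times\ell:A_j\to A_{j+1}$ has rank at least $\min\{h_j,h_{j+1}\}/\lceil d/2\rceil$.
\item If $i\leq j\leq d-i$, then $h_j\geq(h_0+\cdots+h_i)/(i+1)$.
\item There is an SI-sequence $(h'_0,\dots,h'_d)$ such that
$$h_j\leq h'_j\leq(j+1)\,h_j\qquad\text{for }0\leq j\leq d/2.$$
\end{enumerate}
Conversely, every SI-sequence is the $h$-vector of a reduced Gorenstein algebra.
\end{corollary}
\begin{proof}
In (1) we may assume by duality that $j+1\leq\lceil d/2\rceil$, and then Theorem \ref{mainthm} applies. In (2) we may assume by symmetry that $j\leq d/2$. For $i<j$ the theorem gives the inequality. For $i=j\geq1$ it gives $jh_j\geq H_{j-1}$, that is, $(j+1)h_j\geq H_j$. The case $i=j=0$ is trivial.

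For (3) put $h'_j=h'_{d-j}=H_j$ for $j\leq d/2$. The first difference of the first half of $h'$ is the O-sequence $(h_0,\dots,h_{\lfloor d/2\rfloor})$, and the bounds follow from (2). The converse is \cite[Theorem 1.1]{MN}.
\end{proof}

Equality holds in Theorem \ref{mainthm} for reduced hypersurfaces. The next example shows that, for Cayley--Bacharach sets, the factor $i+1$ is needed even when the rank is compared with $h_i$ alone.

\begin{example}\label{sharp}
Fix $1\leq i<j\leq(d+1)/2$ and $n\geq3$, and let $e=\lfloor\binom{n+i}{i}/(i+1)\rfloor$. By R.~Hartshorne and A.~Hirschowitz \cite{HH}, a union of $e$ general lines in $\mathbb{P}^n$ has Hilbert function $\min\{\binom{n+k}{k},e(k+1)\}$. This equals $e(k+1)$ for $k\geq i$. Let $X$ consist of $d+1$ points on each line. A form of degree at most $d$ vanishes on $X$ only if it vanishes on the lines. So $H_k=e(k+1)$ for $i\leq k\leq d$, and the $h$-vector of $A(X)$ ends in degree $d$.

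The values of the forms of degree $d-1$ at $d+1$ collinear points satisfy a linear relation with all coefficients non-zero. Adding these relations shows that $X$ is a Cayley--Bacharach set. We have $h_j=e=H_i/(i+1)$, so equality holds in Theorem \ref{mainthm}. Moreover $H_{i-1}=O(n^{i-1})$, and therefore $h_i/h_j\to i+1$ as $n\to\infty$.
\end{example}

\section{Lefschetz maps of arbitrary Artinian reductions of $A(X)$}\label{section4}

So far the system of parameters was allowed to move. In this section it is fixed. Let $X$ be a Cayley--Bacharach set and let $A=A(X)/(\theta)$ be any Artinian reduction. We scale the coordinate vectors of the points so that $\theta(P_p)=1$ for all $p$. Then $C_0\subseteq C_1\subseteq\cdots$ and $A_j=C_j/C_{j-1}$. The map $\times\ell:A_j\to A_{j+1}$ has the same rank as
$$\mu_\ell:C_j\longrightarrow C_{j+1}/C_j,\qquad g\longmapsto\ell g.$$

\begin{theorem}\label{every}
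Let $A$ be any Artinian reduction of a reduced level algebra, or of the coordinate ring of a Cayley--Bacharach set, in characteristic zero. For a general linear form $\ell$ and $2j<d$,
$$\rk\left(\times\ell:A_j\longrightarrow A_{j+1}\right)\geq\frac{h_0+\cdots+h_j}{2j+1}.$$
\end{theorem}
\begin{proof}
By Lemmas \ref{levelCB} and \ref{bertini}(2) we are in the situation above. Let $\rho$ be the rank and set
$$T_N=\{g\in V_j\mid y^kg\in V_j\text{ for }0\leq k\leq N\}.$$
Then $T_0=V_j$ and $\dim_KT_0/T_1=\rho$. Multiplication by $y^N$ embeds $T_N/T_{N+1}$ in $T_0/T_1$. It is therefore enough to prove that $T_N=0$ for $N=2j+1$.

Let $g\in T_N$. Lemma \ref{symbol}, with $x=y$ and the derivations $\partial/\partial a_r$, gives $gV_N\subseteq\sum_{k=0}^Ny^kV_j$. Multiplying by $g$ we get $g^2V_N\subseteq V_{2j}$. Hence
$$g^2K^s=g^2V_NV_{d-1-2j}\subseteq V_{d-1}\subseteq\ker\varphi.$$
So $g^2=0$, and thus $g=0$.
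\end{proof}

This applies, for instance, to the face ring of a rational homology sphere with an arbitrary linear system of parameters.

For the rest of the section the characteristic is arbitrary. Lemma \ref{symbol} gives no information when $N!=0$, and we replace it by two lemmas on the growth of products.

\begin{lemma}\label{doubling}
If $2j<d$, then every subspace $U\subseteq C_j$ satisfies $\dim C_{j+1}U\geq2\dim U$.
\end{lemma}
\begin{proof}
Let $Y=C_{j+1}U$ and let $e_1,\dots,e_m$ be the primitive idempotents of $\St(Y)$. Then $Y=\bigoplus_be_bY$, and the stabilizer of $e_bY=(e_bC_{j+1})(e_bU)$ in $e_b\K^s$ is $\K e_b$. Call $b$ \emph{full} if $e_bU\neq0$ and $e_bC_j=e_bC_{j+1}$.

Suppose that $b$ is not full. Then $\dim e_bY\geq2\dim e_bU$. Indeed, this is trivial if $e_bU=0$. Otherwise $\dim e_bC_{j+1}>\dim e_bC_j\geq\dim e_bU$, and we apply Theorem \ref{kneser}.

Suppose that $b$ is full. Then $e_bC_j$ is stable under multiplication by $C_1$, so it equals $e_b\K^s$. Hence $e_bY$ is a non-zero ideal of $e_b\K^s$. Its stabilizer is $\K e_b$, which forces $e_bY=e_b\K^s=\K e_b$.

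Let $e$ be the sum of the $e_b$ with $b$ full, so that $eY=e\K^s$, and let $U_0=U\cap e\K^s$. Since $U_0U_0\subseteq C_{2j}\subseteq C_{d-1}$, the space $U_0$ is totally isotropic for the non-degenerate form $\varphi(uv)$ on $e\K^s$. Thus $\dim eY\geq2\dim U_0$, and
$$\dim Y\geq2\dim U_0+2\sum_{b\text{ not full}}\dim e_bU\geq2\dim U.$$
\end{proof}

The next proof uses the argument of G.~Petridis \cite{Pet} for Pl\"unnecke's inequality; see C.~Lecouvey \cite{Lec} for linear versions.

\begin{lemma}\label{expansion}
If $2j<d$, then every subspace $U\subseteq C_j$ satisfies $\dim C_1U\geq2^{1/(j+1)}\dim U$.
\end{lemma}
\begin{proof}
Choose a non-zero $U\subseteq C_j$ for which $\lambda=\dim C_1U/\dim U$ is minimal. Fix $r\geq0$. As $1\in C_r$ and $\K$ is infinite, $C_r$ is spanned by units $u_1,\dots,u_t$. Put $Y_0=0$ and $Y_a=u_1U+\cdots+u_aU$, and write $Y_{a-1}\cap u_aU=u_aU_a$ with $U_a\subseteq U$. Both $C_1Y_{a-1}$ and $u_aC_1U$ contain $u_aC_1U_a$. By the minimality of $\lambda$,
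\begin{align*}
\dim C_1Y_a-\dim C_1Y_{a-1}&\leq\dim C_1U-\dim C_1U_a\\
&\leq\lambda(\dim U-\dim U_a)=\lambda(\dim Y_a-\dim Y_{a-1}).
\end{align*}
Summing over $a$ gives $\dim C_{r+1}U\leq\lambda\dim C_rU$. So $\dim C_{j+1}U\leq\lambda^{j+1}\dim U$, and $\lambda^{j+1}\geq2$ by Lemma \ref{doubling}.
\end{proof}

\begin{theorem}\label{charp}
Let $\K$ have any characteristic. Let $A$ be a general Artinian reduction of a reduced level algebra, or any Artinian reduction of the coordinate ring of a Cayley--Bacharach set. For a general linear form $\ell$ and $2j<d$,
$$\rk\left(\times\ell:A_j\longrightarrow A_{j+1}\right)\geq\frac{h_0+\cdots+h_j}{3(j+1)}.$$
\end{theorem}
\begin{proof}
By Lemmas \ref{levelCB} and \ref{bertini}(1) it suffices to treat the second case. Let $\ell\in C_1$ be such that the rank $\rho$ of $\mu_\ell$ is maximal, and let $U=\ker\mu_\ell$. We use an observation of H.~Flanders \cite{Flanders}: for every $x\in C_1$, the space $\mu_x(U)$ lies in the image of $\mu_\ell$. Otherwise, in suitable bases, some minor of size $\rho+1$ of $\mu_\ell+t\mu_x$ would have a non-zero term of degree one in $t$, contradicting maximality.

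Hence $\dim C_1U\leq H_j+\rho$, while $\dim U=H_j-\rho$. Lemma \ref{expansion} gives $H_j+\rho\geq2^{1/(j+1)}(H_j-\rho)$, that is,
$$\rho\geq H_j\tanh\left(\frac{\log2}{2(j+1)}\right).$$
The function $\tanh$ is concave on $[0,\infty)$ and $\tanh(\frac12\log2)=\frac13$. So the right hand side is at least $H_j/(3(j+1))$.
\end{proof}

In particular Corollary \ref{SIcor}(3) holds in every characteristic, with $3j+1$ in place of $j+1$.

\section{The Hessian of an Artinian Gorenstein quotient of $A(X)$}\label{section5}

Let $L_1,\dots,L_s$ be the linear forms dual to the points of $X$, and let $\tau(X)$ be the least $j$ with $C_j=\K^s$. Consider $F=\sum_p\alpha_pL_p^{\delta}$, where all $\alpha_p\neq0$ and $\delta\geq2\tau(X)$. In characteristic zero, the Artinian Gorenstein algebra with dual generator $F$ agrees with $A(X)$ in degrees up to $\delta/2$ \cite[Proposition 2.4]{Boij}. Altafi \cite{Altafi} proved that it has the SLP when $X$ lies on a rational normal curve or on a plane conic. Some hypothesis on $X$ is necessary.

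\begin{proposition}\label{E7}
There is a set $X$ of $84$ points in $\mathbb{P}^{17}$ with $\tau(X)=2$, and a quartic $F$ as above, whose algebra has $h$-vector $(1,18,84,18,1)$ and fails the SLP.
\end{proposition}
\begin{proof}
On the hyperplane $t_1+\cdots+t_8=0$ the quadric $q=\sum t_a^2$ is non-degenerate, and
$$\sum_{a<b}(t_a+t_b)^4=3q^2,\qquad \sum_{b\neq a}(t_a+t_b)^2=4t_a^2+q.$$
By the second identity, the span of the $28$ squares $(t_a+t_b)^2$ contains $q$, then every $t_a^2$, and then every $t_at_b$. So the square of any non-degenerate quadric in seven variables is a sum of fourth powers of $28$ linear forms whose squares are a basis of the quadrics.

Let $U_1,U_2,Y_1,Y_2,Y_3$ be triples of variables and let $Z_1,Z_2,Z_3$ be single variables. Set
$$U_3=U_1+U_2,\qquad q_k=U_k\cdot Y_k+Z_k^2,\qquad F=q_1^2+q_2^2+q_3^2.$$
The three spaces of quadrics in $(U_k,Y_k,Z_k)$ are linearly independent. Indeed, a relation among them must have the form $Q_1(U_1)+Q_2(U_2)+Q_3(U_1+U_2)=0$. Its mixed terms give $Q_3=0$, and then $Q_1=Q_2=0$.

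So $F$ is a sum of fourth powers of $84$ linear forms that span all linear forms and have independent squares. This gives $X$, the value of $\tau(X)$, and the $h$-vector. The three vectors $\partial F/\partial Y_k=2q_kU_k$ have determinant zero. Hence the partial derivatives of $F$ are algebraically dependent and its Hessian determinant vanishes identically. By \cite[Theorem 3.1]{MW} the SLP fails.
\end{proof}

\subsection*{Summary}
For a general Artinian reduction of a reduced Gorenstein algebra in characteristic zero, every map $\times\ell$ has maximal rank up to a factor depending only on the degree. So does every power of $\ell$ acting on one side of the middle, Theorem \ref{mainthm}. The possible $h$-vectors are the SI-sequences up to such a factor, Corollary \ref{SIcor}. The statement about $\times\ell$ extends to arbitrary reductions and, for general reductions, to arbitrary characteristic, Theorems \ref{every} and \ref{charp}.

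Two questions are not settled here. We have no bound for $\times\ell^{d-2i}:A_i\to A_{d-i}$ when $i\geq1$ and $d-2i\geq2$. Also, the factor $i+1$ is optimal for Cayley--Bacharach sets by Example \ref{sharp}, but we do not know the largest possible ratio $h_i/h_j$, for $i<j<d-i$, within the reduced Gorenstein class.

\begin{thebibliography}{99}

\bibitem{Adi} K.~Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem{AKOPP} K.~A.~Adiprasito, E.~Katz, R.~Oba, S.~A.~Papadakis and V.~Petrotou, \emph{Parseval--Rayleigh theory and Lefschetz properties of $F$-pure rings}, arXiv:2612.41352.

\bibitem{Altafi} N.~Altafi, \emph{Hilbert functions of Artinian Gorenstein algebras with the strong Lefschetz property}, arXiv:2007.10684.

\bibitem{Boij} M.~Boij, \emph{Gorenstein Artin algebras and points in projective space}, Bull. London Math. Soc. 31 (1999).

\bibitem{Flanders} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962).

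\bibitem{Flenner} H.~Flenner, \emph{Die S\"atze von Bertini f\"ur lokale Ringe}, Math. Ann. 229 (1977).

\bibitem{GKR} A.~V.~Geramita, M.~Kreuzer and L.~Robbiano, \emph{Cayley--Bacharach schemes and their canonical modules}, Trans. Amer. Math. Soc. 339 (1993).

\bibitem{GMR} K.~Gyarmati, M.~Matolcsi and I.~Z.~Ruzsa, \emph{A superadditivity and submultiplicativity property for cardinalities of sumsets}, Combinatorica 30 (2010).

\bibitem{Harima} T.~Harima, \emph{Characterization of Hilbert functions of Gorenstein Artin algebras with the weak Stanley property}, Proc. Amer. Math. Soc. 123 (1995).

\bibitem{HMNW} T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe, \emph{The weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra 262 (2003).

\bibitem{Harris} J.~Harris, with D.~Eisenbud, \emph{Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{HH} R.~Hartshorne and A.~Hirschowitz, \emph{Droites en position g\'en\'erale dans l'espace projectif}, Lecture Notes in Math. 961, Springer, 1982.

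\bibitem{Hibi} T.~Hibi, \emph{Flawless O-sequences and Hilbert functions of Cohen--Macaulay integral domains}, J. Pure Appl. Algebra 60 (1989).

\bibitem{HM} T.~Hibi and S.~Miyashita, \emph{Counterexamples to the unimodality conjecture for $h$-vectors of standard graded Gorenstein domains}, arXiv:2612.20699.

\bibitem{Lec} C.~Lecouvey, \emph{Pl\"unnecke and Kneser type theorems for dimension estimates}, Combinatorica 34 (2014).

\bibitem{Lev} V.~F.~Lev, \emph{Structure theorem for multiple addition and the Frobenius problem}, J. Number Theory 58 (1996).

\bibitem{MW} T.~Maeno and J.~Watanabe, \emph{Lefschetz elements of Artinian Gorenstein algebras and Hessians of homogeneous polynomials}, Illinois J. Math. 53 (2009).

\bibitem{MN} J.~Migliore and U.~Nagel, \emph{Reduced arithmetically Gorenstein schemes and simplicial polytopes with maximal Betti numbers}, Adv. Math. 180 (2003).

\bibitem{MNZ} J.~Migliore, U.~Nagel and F.~Zanello, \emph{On the degree two entry of a Gorenstein $h$-vector and a conjecture of Stanley}, Proc. Amer. Math. Soc. 136 (2008).

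\bibitem{MZ} D.~Mirandola and G.~Z\'emor, \emph{Critical pairs for the Product Singleton Bound}, IEEE Trans. Inform. Theory 61 (2015); numbering as in arXiv:1501.06419.

\bibitem{PP} S.~A.~Papadakis and V.~Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{Pet} G.~Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica 32 (2012).

\bibitem{St78} R.~P.~Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978).

\bibitem{St89} R.~P.~Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. 576 (1989).

\bibitem{St91} R.~P.~Stanley, \emph{On the Hilbert function of a graded Cohen--Macaulay domain}, J. Pure Appl. Algebra 73 (1991).

\end{thebibliography}
\end{document}
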